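# Convergence to equilibrium for Cahn–Hilliard systems with double obstacle potential in almost every container

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior of the Cahn–Hilliard equation with double obstacle potential in two and three dimensions. The energy is not differentiable, the equilibria may have singular free boundaries, and they form continua that survive perturbations of the domain. We prove that, for almost every smooth container and almost every value of the mass, every solution converges exponentially to a single equilibrium. The equation is not perturbed, and nothing is assumed about the size of the data or the regularity of the free boundaries. For the Liu–Wu transmission problem with double obstacle potential in the bulk and logarithmic potential on the wall, the same holds in every smooth container with connected boundary, for almost every wall affinity and almost all masses.

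**Key words:** Cahn–Hilliard system, double obstacle potential, dynamic boundary condition, convergence to equilibrium, Łojasiewicz inequality, domain perturbation.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain whose boundary $\Gamma$ is smooth and connected. We are interested in the behavior as $t\to\infty$ of the solutions of

$$\partial_t\phi-\Delta\mu=0,\qquad \mu\in-\Delta\phi+\partial I_{[-1,1]}(\phi)-\phi\qquad\text{in }(0,\infty)\times\Omega,\tag{1.1}$$

$$\partial_{\boldsymbol\nu}\mu=0\qquad\text{on }(0,\infty)\times\Gamma.\tag{1.2}$$

The second boundary condition is either the classical one,

$$\partial_{\boldsymbol\nu}\phi=0,\tag{1.3}$$

or the dynamic condition of Liu and Wu [19],

$$\phi_{|\Gamma}=\psi,\qquad \partial_t\psi-\Delta_\Gamma w=0,\qquad w=\partial_{\boldsymbol\nu}\phi-\Delta_\Gamma\psi+\mathcal W_{log}'(\psi)-g.\tag{1.4}$$

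We call the resulting problems (N) and (T), respectively. The time-independent function $g$ measures the affinity of the wall for the two components. The potentials are

$$\mathcal W_{2obs}(s)=I_{[-1,1]}(s)+\tfrac12(1-s^2),\qquad \mathcal W_{log}(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s)-c_1s^2,$$

with $c_1>1$. In (N), any other interface thickness is reduced to this one by rescaling. Problem (N) conserves the mean value of $\phi$ and dissipates

$$E(\phi)=\int_\Omega\Big(\tfrac12|\nabla\phi|^2+\mathcal W_{2obs}(\phi)\Big)dx.$$

Problem (T) conserves the means of $\phi$ and $\psi$ separately and dissipates $E(\phi)+\int_\Gamma(\frac12|\nabla_\Gamma\psi|^2+\mathcal W_{log}(\psi)-g\psi)\,d\Gamma$.

Well-posedness of (N) goes back to Blowey and Elliott [3] and to Kenmochi, Niezgódka and Pawłow [15]. For (T) it is due to Colli, Fukao and Wu [8]. Dissipation forces every limit point of a trajectory to be an equilibrium. The next question is whether the whole trajectory converges. For gradient systems this can fail even with smooth nonlinearities [22].

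For analytic potentials, the answer comes from the Łojasiewicz–Simon inequality [26]. See [23] for regular potentials, [1] for the logarithmic one, [13, 19, 20] for dynamic boundary conditions, [10, 17] for recent extensions, and the survey [27]. The results on singular potentials rely on equilibria being separated from $\pm1$. With the double obstacle potential, the pure phases are attained on sets of positive measure, and this approach is unavailable.

The closest work is that of Colombo, Spolaor and Velichkov [9], who introduced one-sided Łojasiewicz inequalities for obstacle problems. Their results concern convex energies, and constrained critical points that are also critical for the unconstrained energy. For (1.1) in dimension $d\ge2$, we know of no published theorem giving convergence from arbitrary data.

We prove such a theorem for almost every container. Genericity with respect to the domain is classical for smooth problems [11, 14, 24], where it makes equilibria isolated. That cannot happen here. The equation has compactly supported stationary droplets, which can be translated freely, until they touch each other, another interface or the wall. Moreover, the differentiability required by the Sard–Smale theorem is missing.

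The proof has three parts. In Section 3 we split every equilibrium into a *core* attached to the wall and finitely many radial droplets, using moving planes [2, 25]. In Section 4 we show that moving the wall can imitate any force acting on the core, by a Runge-type duality argument in the spirit of [18]. This reduces nondegeneracy of the core to Sard's theorem for Lipschitz maps. In Section 5 we use the fact that overlapping droplets lower the energy. It yields a one-sided Łojasiewicz inequality with exponent $1/2$ at every equilibrium, including those with tangent droplets. Section 6 treats (T).

The results leave out a null set of parameters. In particular, they do not decide convergence for (N) in a prescribed domain or at a prescribed mass. The paper is organized as follows.

1. Introduction
2. Main results
3. Structure of equilibria (3.1. Compactness; 3.2. Droplets and cores)
4. Nondegeneracy in almost every domain (4.1. Unique continuation; 4.2. Lipschitz charts and Sard's theorem)
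5. Convergence to equilibrium (5.1. The Łojasiewicz inequality; 5.2. Exponential convergence)
6. The transmission problem

## 2. Main results

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$, $H_\Gamma=L^2(\Gamma)$, $V_\Gamma=H^1(\Gamma)$, and

$$\mathcal K=\{v\in V:|v|\le1\},\qquad \mathcal L(u,v)=\int_\Omega(\nabla u\cdot\nabla v-uv)\,dx.$$

Thus $E(v)=\frac12\mathcal L(v,v)+\frac12|\Omega|$ on $\mathcal K$.

**Definition 2.1.** *A weak solution of (N) is a pair with $\phi\in H^1(0,T;V^*)\cap L^\infty(0,T;V)$ and $\mu\in L^2(0,T;V)$ for all $T>0$, such that, for a.e. $t$, $\phi(t)\in\mathcal K$ and*

$$\langle\partial_t\phi,v\rangle+\int_\Omega\nabla\mu\cdot\nabla v\,dx=0\quad\forall v\in V,\qquad \mathcal L(\phi,v-\phi)\ge(\mu,v-\phi)_H\quad\forall v\in\mathcal K.$$

Every $\phi_0\in\mathcal K$ with mean in $(-1,1)$ generates a weak solution, and $\phi$ is unique [3, 15]. By the chain rule [5, Lemme 3.3], $E(\phi(t))$ is absolutely continuous and

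$$\frac{d}{dt}E(\phi)=-|\nabla\mu|_H^2\quad\text{a.e.}\tag{2.1}$$

Let $\mathcal A=(-1,1)^{\mathbb N}$ carry the product topology and the product of the normalized Lebesgue measures. Our assumptions are the following.

- **(A1)** $\Omega_0\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded domain with smooth connected boundary $\Gamma_0$.
- **(A2)** The fields $X_j\in C_c^\infty(\mathbb R^d;\mathbb R^d)$, $j\ge1$, satisfy $\sum_j\|X_j\|_{C^l}<\infty$ for all $l$ and $\sum_j\|DX_j\|_\infty\le\frac12$. Their restrictions span a dense subspace of $C^3(\overline\Omega_0;\mathbb R^d)$.
- **(A3)** The functions $g_j\in C^1(\Gamma_0)$, $j\ge0$, satisfy $\sum_j\|g_j\|_{C^1}<\infty$, and those with $j\ge1$ span a dense subspace of $L^2(\Gamma_0)$.

For $a\in\mathcal A$ we set

$$T_a=I+\sum_{j\ge1} a_jX_j,\qquad \Omega_a=T_a(\Omega_0),\qquad g_a=g_0+\sum_{j\ge1}a_jg_j.$$

The perturbations may be as small as one likes.

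**Theorem 2.1.** *Assume (A1) and (A2). For almost every $(a,m)\in\mathcal A\times(-1,1)$, every weak solution of (N) in $\Omega_a$ with mean value $m$ converges to a single equilibrium $\phi_\infty$. Moreover, there are $C,\gamma>0$, depending on the solution, such that*

$$|\phi(t)-\phi_\infty|_V\le Ce^{-\gamma t}\qquad\text{for all }t\ge0.$$

This follows from a property of the energy alone.

**Definition 2.2.** *An approximate equilibrium is a triple $(\phi,\mu,r)\in\mathcal K\times\mathbb R\times H$ such that*

$$\mathcal L(\phi,v-\phi)\ge(\mu+r,v-\phi)_H\qquad\forall v\in\mathcal K.\tag{2.2}$$

*If $r=0$, then $(\phi,\mu)$ is an equilibrium.*

**Theorem 2.2.** *Assume (A1) and (A2). For almost every $(a,m)$, and for every equilibrium $(\phi_*,\mu_*)$ in $\Omega_a$ with mean $m$, there is $C>0$ such that*

$$E(\phi)-E(\phi_*)\le C|r|_H^2\tag{2.3}$$

*for all approximate equilibria with mean $m$ that are close enough to $(\phi_*,\mu_*,0)$ in $V\times\mathbb R\times H$.*

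For (T), weak solutions are understood as in [8, Definition 2.1]. By [8, Theorem 2.1], they exist for every $\phi_0\in\mathcal K$ with trace in $V_\Gamma$ whose two means lie in $(-1,1)$.

**Theorem 2.3.** *Assume (A1) and (A3). For almost every $(a,m,m_\Gamma)\in\mathcal A\times(-1,1)^2$, every weak solution $(\phi,\psi)$ of (T) in $\Omega_0$, with $g=g_a$ and means $m,m_\Gamma$, converges exponentially in $V\times V_\Gamma$ to a single equilibrium.*

For continuous $\phi\in\mathcal K$ we put $\mathcal I(\phi)=\{x\in\overline\Omega:|\phi(x)|<1\}$ and $\mathcal C(\phi)=\overline\Omega\setminus\mathcal I(\phi)$. Besides linear elliptic theory, we use four known results.

**(R1)** [4] An approximate equilibrium belongs to $H^2(\Omega)$ and satisfies $\partial_{\boldsymbol\nu}\phi=0$ and

$$-\Delta\phi=(\phi+\mu+r)\chi_{\mathcal I(\phi)}.\tag{2.4}$$

In particular, equilibria belong to $W^{2,p}(\Omega)$ for all $p<\infty$.

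**(R2)** [6, 16] Let $u\ge0$ solve $\Delta u=(c-u)\chi_{\{u>0\}}$ in an open set, with $c>0$. Near a point of $\partial\{u>0\}$ at which $\{u=0\}$ has positive density, $\partial\{u>0\}$ is an analytic hypersurface.

**(R3)** [21, Chapter 5] If $\lambda>0$, every solution $u\ge0$ of $\Delta u=\lambda\chi_{\{u>0\}}$ in $\mathbb R^d$ with at most quadratic growth is convex.

**(R4)** [12, Chapter 3] Let $\Psi$ be a locally Lipschitz map from an open subset of $\mathbb R^n$ to $\mathbb R^n$. The set of points where $D\Psi$ does not exist or is singular has a null image.

## 3. Structure of equilibria

### 3.1. Compactness

Every equilibrium with $\phi\not\equiv\pm1$ satisfies

$$\mu>-1\ \text{ if }\max\phi=1,\qquad \mu<1\ \text{ if }\min\phi=-1.\tag{3.1}$$

Indeed, if $|\mu|\ge1$, then $\Delta\phi$ has one sign by (2.4), and the Neumann condition makes $\phi$ constant.

**Lemma 3.1.** *Let $(\phi_n,\mu_n,r_n)$ be approximate equilibria with $\mu_n\to\mu$ and $r_n\to0$ in $H$. Along a subsequence, $\phi_n\to\phi$ in $V\cap C(\overline\Omega)$, and $(\phi,\mu)$ is an equilibrium. If it satisfies (3.1), then*

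$$|\{x\in\mathcal C(\phi):\phi_n(x)\ne\phi(x)\}|\to0.\tag{3.2}$$

*The same holds for approximate equilibria in $\Omega_{a_n}$ with $a_n\to a$, after pulling them back to $\Omega_a$.*

**Proof.** By (2.4), $\phi_n$ is bounded in $H^2(\Omega)$, which gives the first claim. On $P=\{\phi=1\}$ we have $\Delta\phi=0$ a.e., so $\int_P\Delta\phi_n\to0$. By (2.4), this means $(1+\mu)|P\cap\mathcal I(\phi_n)|\to0$. The set $\{\phi=-1\}$ is treated in the same way. For varying domains the argument is unchanged, because $T_{a_n}\to T_a$ in every $C^l$. $\square$

### 3.2. Droplets and cores

For $\rho\ge0$, let $\omega=\omega_\rho$ solve

$$\omega''+\frac{d-1}{s}\omega'+\omega=0\quad(s>\rho),\qquad\omega(\rho)=1,\quad\omega'(\rho)=0.\tag{3.3}$$

This function oscillates, and $\omega^2+\omega'^2$ is strictly decreasing. Let $R=R(\rho)$ be the first zero of $\omega'$ after $\rho$, and let $\Theta(\rho)=-\omega(R)\in(0,1)$. The identity $\omega'(s)=-s^{1-d}\int_\rho^st^{d-1}\omega\,dt$ shows that $\omega$, $R$ and $\Theta$ depend continuously on $\rho\in[0,\infty)$. As $\rho\to\infty$ we have $\omega(\rho+\cdot)\to\cos$, so $\Theta\to1$.

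For $\rho>0$, the function $\zeta=\partial_\rho\omega_\rho$ solves the equation in (3.3) with $\zeta(\rho)=0$ and $\zeta'(\rho)=1$. We claim that

$$\zeta(R)<0.\tag{3.4}$$

Integrating $(s^{d-1}(\zeta\omega''-\zeta'\omega'))'=(d-1)s^{d-3}\zeta\omega'$ gives

$$R^{d-1}\Theta\,\zeta(R)=(d-1)\int_\rho^Rs^{d-3}\zeta\omega'\,ds.$$

Since $\omega'<0$, the function $\zeta$ cannot be positive throughout $(\rho,R)$. Its zeros interlace with those of $\omega$, which has exactly one zero in $[\rho,R]$. So $\zeta$ has exactly one zero in $(\rho,R]$, and it is interior and simple. This proves (3.4). In particular, $\Theta'=-\zeta(R)>0$.

Given $\mu\in(0,1)$, put $c=1-\mu$. Let $\rho=0$ if $c/(2-c)\le\Theta(0)$, and otherwise define $\rho$ by $\Theta(\rho)=c/(2-c)$. The *droplet* $U_\mu\in C^{1,1}(\mathbb R^d)$ is

$$U_\mu(x)=\begin{cases}2,&|x|<\rho,\\ c+c\,\omega_\rho(|x|)/\Theta(\rho),&\rho\le|x|<R,\\0,&|x|\ge R.\end{cases}$$

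It depends continuously on $\mu$, and $(-1+U_\mu,\mu)$ is an equilibrium in any domain containing its support. Let $A_\mu=\{\rho<|x|<R\}$ if $\rho>0$, and $A_\mu=\{|x|<R\}$ if $\rho=0$. For $\mu\in(-1,0)$ we set $U_\mu=-U_{-\mu}$. Finally, let $M(\mu)=\int_{\mathbb R^d}U_\mu$.

**Lemma 3.2.** *The function $M$ is locally Lipschitz and differentiable on $(0,1)$. For each $\mu\in(0,1)$ there is $Z_\mu\in H^1_0(A_\mu)$, with $\int Z_\mu=M'(\mu)$, such that*

$$z\in H_0^1(A_\mu),\quad-\Delta z-z=\kappa\in\mathbb R,\quad\int z\nabla U_\mu=0\qquad\Longrightarrow\qquad z=\kappa Z_\mu.$$

**Proof.** Expand a Dirichlet solution of $\Delta z+z=0$ in $A_\mu$ in spherical harmonics. In degree one, $-\omega'$ is a positive solution, so $1$ is the lowest eigenvalue of that radial problem. In higher degrees, the lowest eigenvalue is therefore larger than $1$. In degree zero, a solution is a multiple of $\zeta$ if $\rho>0$ and of $\omega_0$ if $\rho=0$, and neither vanishes at $R$.

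Thus the kernel is spanned by the derivatives of $U_\mu$. There is a unique radial Dirichlet solution $Z_\mu$ of $-\Delta Z-Z=1$, and the stated implication follows.

Now let $\mu_n\ne\mu_n'$ both tend to $\mu$. Divide the pair $(U_{\mu_n}-U_{\mu_n'},\mu_n-\mu_n')$ by its norm in $L^2\times\mathbb R$ to obtain $(z_n,\kappa_n)$. By (2.2), $\int|\nabla z_n|^2\le\int(z_n^2+\kappa_nz_n)$. Hence a subsequence converges in $L^2\times\mathbb R$ to some $(z,\kappa)\neq0$.

The function $z$ is radial, belongs to $H^1_0(A_\mu)$, and solves $-\Delta z-z=\kappa$ there. If $\rho=0$, we use that a point is removable for $H^1$ solutions. Therefore $z=\kappa Z_\mu$ and $\kappa\ne0$. It follows that $(M(\mu_n)-M(\mu_n'))/(\mu_n-\mu_n')\to\int Z_\mu$, which proves the remaining claims. $\square$

We call an equilibrium $(\phi,\mu)$ a *core* if it satisfies (3.1) and every connected component of $\mathcal I(\phi)$ meets $\Gamma$. The case $\mathcal I(\phi)=\emptyset$ is allowed.

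**Proposition 3.1.** *Every equilibrium $(\phi,\mu)$ with mean in $(-1,1)$ has the form*

$$\phi=\phi^c+\sum_{i=1}^kU_\mu(\cdot-x_i),\tag{3.5}$$

*where $(\phi^c,\mu)$ is a core and $k\ge0$. If $k\ge1$, then $0<|\mu|<1$, the open balls $B_i=B(x_i,R)$ are disjoint subsets of $\Omega$, and $\phi^c=-\operatorname{sign}\mu$ on them.*

**Proof.** Let $D$ be a component of $\mathcal I(\phi)$ that does not meet $\Gamma$. On $\partial D$ we have $|\phi|=1$ and $\nabla\phi=0$; at points of $\Gamma$ this uses the Neumann condition. Hence $\chi_D\nabla\phi$ is a curl-free field in $W^{1,p}(\mathbb R^d)$. It is the gradient of a function $\tilde\phi$ that equals $\phi$ in $D$.

Outside $D$, the function $\tilde\phi$ takes only the values $\pm1$, and it is constant near infinity. By symmetry, suppose this constant is $-1$. Then $u=\tilde\phi+1$ has compact support, $D=\{0<u<2\}$, and by (3.1)

$$-\Delta u+\partial I_{[0,2]}(u)\ni u-c\quad\text{in }\mathbb R^d,\qquad c=1-\mu>0.$$

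Fix a unit vector $e$. Let $u_\lambda$ be the reflection of $u$ in $\{x\cdot e=\lambda\}$, and let $v_\lambda=(u-u_\lambda)^+$ in $P_\lambda=\{x\cdot e>\lambda\}$. Monotonicity gives $\int|\nabla v_\lambda|^2\le\int v_\lambda^2$. So $v_\lambda=0$ whenever $|\{v_\lambda>0\}|$ is below a universal constant. Let $\lambda_0\in\mathbb R$ be the least number such that $v_\lambda=0$ for all $\lambda\ge\lambda_0$.

Suppose that $u<u_{\lambda_0}$ in $D\cap P_{\lambda_0}$. Then $|\{v_\lambda>0\}|\to0$ as $\lambda\uparrow\lambda_0$. In $D$ this follows by dominated convergence. On $\{u=2\}\cap P_{\lambda_0}$ we have $u_{\lambda_0}=2$, and we use the $L^1$ continuity of translations of $\chi_{\{u=2\}}$. This contradicts the minimality of $\lambda_0$.

So $u=u_{\lambda_0}$ at some point of $D\cap P_{\lambda_0}$. By the strong maximum principle and analyticity, equality holds in a component of $D\cap\{0<u_{\lambda_0}<2\}$. That component is then closed in $D$, so it equals $D$. Hence $D$ is symmetric and $u\equiv u_{\lambda_0}$.

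All these planes of symmetry contain the barycenter of $u$. Thus $u$ is radial and nonincreasing. In $D$ it has the form $c+h\omega_\rho$ with $h\Theta(\rho)=c$, where $c+h\le2$, with equality if $\rho>0$. This forces $c<1$, and $u$ is a translate of $U_\mu$.

The set $\mathbb R^d\setminus\Omega$ is connected and unbounded, so the whole ball of radius $R$ lies in $\Omega$. Its inner ball contains no further component of $\mathcal I(\phi)$, since that component would also have outer radius $R$. Hence $\phi=1$ on the inner ball. Distinct components give disjoint balls of equal radius, so there are finitely many. Removing them leaves a core. $\square$

We shall need the following property of the wall:

$$\mathcal H^{d-1}(\Gamma\cap S)=0\quad\text{for every sphere }S.\tag{3.6}$$

**Lemma 3.3.** *Assume (3.6), and let $\phi$ be as in (3.5). Then $\mathcal H^{d-1}$-almost every point of $\partial B_i$ has a neighborhood $O\subset\Omega$ with $O\setminus B_i\subset\mathcal C(\phi)$.*

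**Proof.** Let $\mu>0$ and $u=\phi^c+1$. The wall and the other closed balls meet $\partial B_i$ in a null set. Consider a point $x_0\in\partial B_i\cap\Omega\cap\partial\{u>0\}$. Since $u=0$ in $B_i$, (R2) applies. Near $x_0$, the free boundary either meets $\partial B_i$ in a null set or coincides with it. It suffices to exclude the second case.

In that case, unique continuation gives

$$u=c-c\,\omega_R(|x-x_i|)\tag{3.7}$$

outside $B_i$ near $x_0$. For $|x-x_i|>R$ the right side lies in $(0,2c)\subset(0,2)$. So (3.7) extends by analyticity to a whole component of $\Omega\setminus\overline B_i$.

Take a point of the closure of this component that is farthest from $x_i$. It lies on $\Gamma$, and $(x-x_i)\cdot\boldsymbol\nu>0$ nearby. The Neumann condition gives $\omega_R'(|x-x_i|)=0$ on an open part of $\Gamma$. The zeros of $\omega_R'$ are isolated, so this contradicts (3.6). $\square$

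## 4. Nondegeneracy in almost every domain

Let $(\phi_*,\mu_*)$ be an equilibrium with core $\phi^c$ and $k$ droplets. We call it *nondegenerate* if

$$|\phi-\phi^c|_V+|\mu-\mu_*|\le C\Big(|r|_H+\Big|\int_\Omega(\phi-\phi^c)+k\big(M(\mu)-M(\mu_*)\big)\Big|\Big)\tag{4.1}$$

for all approximate equilibria $(\phi,\mu,r)$, of any mean, close to $(\phi^c,\mu_*,0)$. Terms containing $M$ are omitted when $k=0$.

**Proposition 4.1.** *For almost every $(a,m)$, the domain $\Omega_a$ satisfies (3.6), and all its equilibria with mean $m$ are nondegenerate.*

### 4.1. Unique continuation

Given a core $(\phi,\mu)$, let $\mathcal D$ be the space of functions in $C^\infty(\overline\Omega)$ whose support is contained in $\mathcal I(\phi)$. The support may meet $\Gamma$. For a vector field $X$ and $z\in V$, set

$$Y_X(z)=\int_\Omega S:DX\,dx,\qquad S=\big(\nabla\phi\cdot\nabla z-(\phi+\mu)z\big)I-\nabla\phi\otimes\nabla z-\nabla z\otimes\nabla\phi.$$

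This is the derivative of $\mathcal L(\phi,z)-\mu\int z$ when the domain and both functions are transported along $X$.

**Lemma 4.1.** *Let $(\phi,\mu)$ be a core with $\phi+\mu\not\equiv0$. Suppose that $z\in V$ vanishes a.e. on $\mathcal C(\phi)$, that $\mathcal L(z,\theta)=0$ for all $\theta\in\mathcal D$, and that $Y_X(z)=0$ for all smooth $X$. Then $z=0$.*

**Proof.** In $\mathcal I(\phi)$, both $z$ and $\phi+\mu$ are smooth up to the wall and solve $\Delta v+v=0$, $\partial_{\boldsymbol\nu}v=0$. A direct computation gives $\operatorname{div}S=0$ there. Taking $X$ supported in $\mathcal I(\phi)$, we obtain

$$\nabla_\Gamma\phi\cdot\nabla_\Gamma z=(\phi+\mu)z\qquad\text{on }\Gamma\cap\mathcal I(\phi).\tag{4.2}$$

Let $D$ be a component of $\mathcal I(\phi)$. If $\phi+\mu$ vanished on $D\cap\Gamma$, it would vanish in $D$ by unique continuation. Then $D=\overline\Omega$, which is excluded. By symmetry, we may assume that $\{\phi+\mu>0\}\cap D\cap\Gamma$ is nonempty. It is enough to show that $z$ vanishes on this set, because unique continuation then gives $z=0$ in $D$.

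Suppose that $z(x_0)\ne0$ at one of its points. Let $x(s)$ be the maximal forward solution of $\dot x=\nabla_\Gamma\phi(x)$ in $D\cap\Gamma$ starting at $x_0$. Along it, $\phi$ is nondecreasing and, by (4.2),

$$\frac d{ds}\ln|z|=\phi+\mu\ge\phi(x_0)+\mu>0.\tag{4.3}$$

The curve cannot stay in a compact subset of $D$, where $z$ is bounded. Hence $u:=1-\phi$ tends to $0$ along it.

Put $\lambda=1+\mu>0$. We claim that, for $x\in\Gamma$ with $u(x)>0$ small enough,

$$|\nabla u(x)|^2\le\tfrac52\lambda u(x),\qquad B\big(x,\sqrt{u(x)/(2\lambda)}\,\big)\cap\overline\Omega\subset\mathcal I(\phi).\tag{4.4}$$

To see this, take $x_n\in\Gamma$ with $0<\ell_n^2=u(x_n)\to0$. The functions $\ell_n^{-2}u(x_n+\ell_ny)$ are nonnegative, equal $1$ at the origin, have bounded Laplacian and satisfy the Neumann condition. After flattening and reflection, Harnack's inequality bounds them by $C(1+|y|^2)$.

By $W^{2,p}$ estimates, a subsequence converges in $C^1_{loc}$, up to the boundary, to a function on a half-space. Its even extension $u_\infty$ solves $\Delta u_\infty=\lambda\chi_{\{u_\infty>0\}}$. By (R3), $0\le D^2u_\infty\le\lambda I$. Since $u_\infty\ge0$, Taylor's formula gives $|\nabla u_\infty|^2\le2\lambda u_\infty$. Hence $u_\infty\ge\frac14$ for $|y|\le(2\lambda)^{-1/2}$, and (4.4) follows.

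By (4.3) and (4.4), we eventually have

$$\frac d{ds}\ln\big(|z|u^{1/3}\big)\ge\lambda-u-\tfrac56\lambda\ge0.$$

So $|z|u^{1/3}$ stays bounded away from zero along the curve. On the other hand, the local boundedness estimate for the Neumann problem in the ball in (4.4) gives

$$|z|\le Cu^{-d/12}|z|_{L^6(\Omega)}\le C'u^{-1/4}.$$

These two bounds are incompatible as $u\to0$. $\square$

### 4.2. Lipschitz charts and Sard's theorem

Fix $a^*\in\mathcal A$ and let $\Omega=\Omega_{a^*}$. We identify functions on $\Omega_a$ with their pull-backs under $T_a\circ T_{a^*}^{-1}$. We denote the form $\mathcal L$ and the $L^2$ product of $\Omega_a$ by $\mathcal L_a$ and $(\cdot,\cdot)_a$. Their coefficients are smooth in any finite number of the $a_j$, with derivatives continuous in $a$. For finitely supported $b$, we write $Y_b$ for $Y_X$ with $X=\sum b_jX_j\circ T_{a^*}^{-1}$.

**Lemma 4.2.** *Let $(\phi_*,\mu_*)$ be a core in $\Omega$ with $\phi_*+\mu_*\not\equiv0$. There is $n\in\mathbb N$ with the following property, where $a=(a',a'')$ and $a'=(a_1,\dots,a_n)$. There exists a continuous map*

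$$(q,a'',r)\mapsto(\phi,\mu,a')\in V\times\mathbb R\times\mathbb R^n,\qquad q\in\mathbb R^{n+1},\ r\in H,\tag{4.5}$$

*defined near $(0,(a^*)'',0)$ and Lipschitz in $(q,r)$. Every approximate equilibrium in $\Omega_a$, with $(\phi,\mu,r,a)$ close to $(\phi_*,\mu_*,0,a^*)$, is given by (4.5), with $q$ a fixed continuous affine function of $(\phi,\mu,a')$.*

**Proof.** Let $y_1,\dots,y_N$ be twice the orthonormal Neumann eigenfunctions of $\Omega$ with eigenvalue at most $3$. Put $\Pi v=((y_i,v)_H)_i\in\mathbb R^N$. Then $|\Pi v|\le2|v|_V$ and, for $a$ near $a^*$,

$$\mathcal L_a(v,v)+|\Pi v|^2\ge\tfrac14|v|_V^2.\tag{4.6}$$

For $p\in\mathbb R^N$, let $\phi=\mathcal S(p,\mu,a,r)\in\mathcal K$ be the unique solution of

$$\mathcal L_a(\phi,v-\phi)+(\Pi\phi-p)\cdot\Pi(v-\phi)\ge(\mu+r,v-\phi)_a\qquad\forall v\in\mathcal K.\tag{4.7}$$

By (4.6), $\mathcal S$ is continuous, and it is locally Lipschitz in $p$, $\mu$, $r$ and any finite number of the $a_j$. Approximate equilibria correspond exactly to the zeros of $F=\Pi\mathcal S-p$.

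In general, $\mathcal S$ is an approximate equilibrium whose residual is $O(|r|_H+|F|)$. So Lemma 3.1 applies to it as $(p,\mu,a,r)\to(\Pi\phi_*,\mu_*,a^*,0)$.

By Lemma 4.1, (A2) and the Hahn–Banach theorem, the functionals

$$\mathcal L(\theta,\cdot)+Y_b+(h,\cdot)_H,\qquad \theta\in\mathcal D,\quad h\in H,\quad h=0\text{ on }\mathcal I(\phi_*),$$

with $b$ finitely supported, are dense in $V^*$. We approximate each $(y_i,\cdot)_H$ by one of them. This gives $n$ and linear maps $\tau\mapsto(\theta,b,h)$ on $\mathbb R^N$, with $b\in\mathbb R^n$, such that

$$\big|\mathcal L(\theta,v)+Y_b(v)+(h,v)_H-\tau\cdot\Pi v\big|\le\tfrac1{32}|\tau|\,|v|_V\qquad\forall v\in V.\tag{4.8}$$

Set

$$\phi_1=\mathcal S(p,\mu,a,r),\qquad\phi_2=\mathcal S(p+\Pi\theta+\tau,\mu,a+b,r),\qquad e=\phi_2-\phi_1-\theta.$$

Below, $o(1)$ refers to the limit $(p,\mu,a,r,\tau)\to(\Pi\phi_*,\mu_*,a^*,0,0)$. Both $\phi_i$ tend uniformly to $\phi_*$, and $\theta$ is supported in a fixed compact subset of $\mathcal I(\phi_*)$. Hence $\phi_2-\theta$ and $\phi_1+\theta$ belong to $\mathcal K$. We use them in (4.7) for $\phi_1$ and $\phi_2$, respectively, and add:

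$$\mathcal L_a(e,e)+|\Pi e|^2+\mathcal L(\theta,e)+Y_b(e)-\tau\cdot\Pi e\le o(1)|\tau|\,|e|_V.\tag{4.9}$$

By (3.2), $e$ vanishes on $\mathcal C(\phi_*)$ outside a set of measure $o(1)$. Thus $(h,e)_H=o(1)|\tau||e|_V$. Together, (4.6), (4.8) and (4.9) yield $|e|_V\le|\tau|/4$ near the base point. Consequently,

$$\big|F(p+\Pi\theta+\tau,\mu,a+b,r)-F(p,\mu,a,r)+\tau\big|=|\Pi e|\le\tfrac12|\tau|.\tag{4.10}$$

In particular, the linear map $\Lambda\tau=(\Pi\theta+\tau,0,b)$ is injective. Write

$$(p,\mu,a')=(\Pi\phi_*,\mu_*,(a^*)')+\Lambda\tau+q,$$

where $q$ lies in a fixed complement of the range of $\Lambda$. This complement has dimension $n+1$. By (4.10), $\tau\mapsto\tau+F$ is a contraction of a small closed ball for all $(q,a'',r)$ near the base point. Its fixed point is continuous in these parameters and Lipschitz in $(q,r)$. Substitution in $\mathcal S$ gives (4.5). $\square$

**Proof of Proposition 4.1.** *Cores with $\phi+\mu\not\equiv0$.* After pull-back to $\Omega_0$, the corresponding triples $(a,\phi,\mu)$ form a subset of a separable metric space. Countably many of the neighborhoods from Lemma 4.2 therefore cover them. For each such chart and each $k\ge0$, define

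$$\Psi_k(q,a'',r)=\Big(a',\ \frac1{|\Omega_a|}\Big(\int_{\Omega_a}\phi+kM(\mu)\Big)\Big)\in\mathbb R^{n+1}.$$

If $k\ge1$, we restrict to the open set where $0<|\mu|<1$. By Lemma 3.2, $\Psi_k$ is locally Lipschitz in $(q,r)$.

Consider the Borel set of pairs $(q,a'')$ at which $D_q\Psi_k(q,a'',0)$ does not exist or is singular. Its image under $(q,a'')\mapsto(\Psi_k(q,a'',0),a'')$ is a Suslin set, hence measurable. By (R4) and Fubini's theorem, this image is null. We discard these countably many sets of $(a,m)$.

For the remaining $(a,m)$, take an equilibrium with mean $m$ and $k$ droplets whose core has coordinate $q_0$ in one of the charts. Then $\Psi_k(q_0,a'',0)=(a',m)$, so $D_q\Psi_k$ exists and is invertible there. For $q$ near $q_0$,

$$|q-q_0|\le C|\Psi_k(q,a'',0)-(a',m)|\le C'\big(|r|_H+|\Psi_k(q,a'',r)-(a',m)|\big).$$

For approximate equilibria in the same domain $\Omega_a$, the last term is the mass defect in (4.1), divided by $|\Omega_a|$. Since (4.5) is Lipschitz, (4.1) follows.

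*Cores with $\phi+\mu\equiv0$.* Here $k=0$ and $\phi_*\equiv m$. By Lemma 3.1, nearby approximate equilibria solve $(-\Delta-1)(\phi+\mu)=r$ with the Neumann condition. This gives (4.1) unless $1$ is a Neumann eigenvalue of $\Omega_a$.

The closed set of such $a$ is null. Indeed, near any $a^*$, (A2) provides a finitely supported direction $b$ whose vector field is $C^1$-close to $X(x)=x$. Along $b$, the logarithmic derivative of every positive Rayleigh quotient is close to $-2$. By the min–max principle, every positive eigenvalue is strictly decreasing in this direction, and Fubini's theorem applies.

*Condition (3.6).* Fix $x\in\Gamma_0$. The tangential gradient of the mean curvature of $\partial\Omega_a$ at $T_a(x)$ is a nontrivial analytic function of the derivatives of $T_a$ at $x$ of orders one to three. By (A2), this vector of derivatives has an absolutely continuous law. So, for almost every $a$, the gradient of the mean curvature is nonzero almost everywhere on $\partial\Omega_a$.

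At a density point of $\partial\Omega_a\cap S$, the two hypersurfaces agree to infinite order, so this gradient vanishes. This proves (3.6). $\square$

## 5. Convergence to equilibrium

### 5.1. The Łojasiewicz inequality

**Proof of Theorem 2.2.** Let $(a,m)$ be as in Proposition 4.1, and write $\Omega=\Omega_a$. If (2.3) fails, there are approximate equilibria $(\phi_n,\mu_n,r_n)\to(\phi_*,\mu_*,0)$ with mean $m$ such that

$$E(\phi_n)-E(\phi_*)>n|r_n|_H^2.\tag{5.1}$$

If $\phi_*$ has no droplets, (4.1) gives $|\phi_n-\phi_*|_V\le C|r_n|_H$. Then (2.2) yields

$$E(\phi_n)-E(\phi_*)\le(r_n,\phi_n-\phi_*)_H+\tfrac12|\phi_n-\phi_*|_H^2\le C'|r_n|_H^2,$$

contrary to (5.1).

So let $\phi_*$ have core $\phi^c$ and droplets centered at $x_1^*,\dots,x_k^*$, with $k\ge1$. By symmetry, $\mu_*\in(0,1)$. Put $c=1-\mu_*$, $U=U_{\mu_*}$ and $G(v)=E(v)-\mu_*\int_\Omega v$. Up to an additive constant, $G(-1+u)=\frac12\mathcal L(u,u)+c\int_\Omega u$.

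*Step 1. Moving the droplets does not increase $G$.* For $\mathbf x=(x_1,\dots,x_k)$ near $\mathbf x^*$, set

$$u_0=\phi^c+1,\qquad u_i=U(\cdot-x_i),\qquad\Phi_{\mathbf x}=-1+\sum_{i=0}^ku_i,\qquad\varepsilon(\mathbf x)=\sum_{i=1}^k\int_{\mathbb R^d\setminus\Omega}u_i.$$

Wherever two of the $u_i$ are positive, all of them are small. Hence $\Phi_{\mathbf x}\in\mathcal K$. Integration by parts gives

$$\mathcal L(u_i,u_j)=-c\int_{\{u_i>0\}}u_j\le0\qquad(0\le i<j\le k).$$

For $i=0$ the boundary term vanishes by the Neumann condition. For $i\ge1$ it vanishes because two disjoint balls in $\Omega$ cannot touch at a point of $\Gamma$.

These cross terms are zero at $\mathbf x^*$. Outside $\Omega$ we have $u_i\le c$ for $i\ge1$, so $\frac12|\nabla u_i|^2-\frac12u_i^2+cu_i\ge\frac c2u_i$ there. Therefore

$$G(\Phi_{\mathbf x})\le G(\phi_*)-\frac c2\varepsilon(\mathbf x).\tag{5.2}$$

*Step 2. Normalization.* Let $\mathbf x^n$ minimize $|\phi_n-\Phi_{\mathbf x}|_H$ over a small closed ball around $\mathbf x^*$. The map $\mathbf x\mapsto\Phi_{\mathbf x}$ is injective there, so $\mathbf x^n\to\mathbf x^*$. Put

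$$\delta_n=\phi_n-\Phi_{\mathbf x^n},\qquad\sigma_n=|\delta_n|_H\to0,\qquad\varepsilon_n=\varepsilon(\mathbf x^n).$$

The mass constraint and minimality give

$$\int_\Omega\delta_n=\varepsilon_n,\qquad\int_\Omega\delta_n\nabla U(\cdot-x_i^n)=0.\tag{5.3}$$

Taking $v=\Phi_{\mathbf x^n}$ in (2.2), we find

$$G(\phi_n)-G(\Phi_{\mathbf x^n})\le(\mu_n-\mu_*)\varepsilon_n+|r_n|_H\sigma_n-\tfrac12\mathcal L(\delta_n,\delta_n).$$

Combined with (5.1) and (5.2), this shows that for large $n$

$$n|r_n|_H^2+\frac c4\varepsilon_n+\frac12|\nabla\delta_n|_H^2<|r_n|_H\sigma_n+\frac12\sigma_n^2.\tag{5.4}$$

Thus $\sigma_n>0$, $|r_n|_H=o(\sigma_n)$, $\varepsilon_n=O(\sigma_n^2)$ and $|\delta_n|_V=O(\sigma_n)$. Along a subsequence, $\delta_n/\sigma_n\to z$ weakly in $V$ and strongly in $H$. By (5.3),

$$|z|_H=1,\qquad\int_\Omega z=0,\qquad\int_\Omega z\nabla U(\cdot-x_i^*)=0.\tag{5.5}$$

*Step 3. The limit on the droplets.* On each compact subset of the nonempty set $\Omega\cap\mathcal I(\phi_*)$, we have for large $n$

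$$-\Delta\delta_n-\delta_n=\mu_n-\mu_*+r_n.$$

Testing with a fixed bump function shows that $(\mu_n-\mu_*)/\sigma_n$ is bounded. We may assume that it tends to some $\kappa$. Then $-\Delta z-z=\kappa$ in $\Omega\cap\mathcal I(\phi_*)$.

At almost every point of $\mathcal C(\phi_*)$, we eventually have $\Phi_{\mathbf x^n}=\phi_*$. By (3.2), it follows that $z=0$ a.e. on $\mathcal C(\phi_*)$. By Lemma 3.3, $z$ has zero trace on each $\partial B_i$. Hence $z\in H_0^1(x_i^*+A_{\mu_*})$. Lemma 3.2 and (5.5) give

$$z=\kappa Z_{\mu_*}(\cdot-x_i^*)\ \text{ in }B_i,\qquad\int_{B_i}z=\kappa M'(\mu_*),\tag{5.6}$$

where $Z_{\mu_*}$ is extended by zero.

*Step 4. The limit on the core.* Let $\Omega'=\Omega\setminus\bigcup_i\overline B_i$. Let $\hat\phi_n\in\mathcal K$ solve the coercive problem

$$(\hat\phi_n,v-\hat\phi_n)_V\ge(2\phi^c+2\delta_n\chi_{\Omega'}+\mu_n+r_n,\,v-\hat\phi_n)_H\qquad\forall v\in\mathcal K.\tag{5.7}$$

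The core solves the same problem with datum $2\phi^c+\mu_*$. Hence $|\hat\phi_n-\phi^c|_V=O(\sigma_n)$, and we may assume that $(\hat\phi_n-\phi^c)/\sigma_n\to\hat z$ weakly in $V$ and strongly in $H$.

Moreover, $(\hat\phi_n,\mu_n,\hat r_n)$ is an approximate equilibrium, where

$$\hat r_n=r_n+2(\phi^c+\delta_n\chi_{\Omega'}-\hat\phi_n)\to0.$$

By (3.2), $\hat z=0$ in each $B_i$. We claim that $\hat z=z$ in $\Omega'$.

For $\ell>0$, let $\eta=\min\{1,(\ell^{-1}\operatorname{dist}(\cdot,\bigcup_iB_i)-1)^+\}$. For large $n$, the datum in (5.7) equals $2\phi_n+\mu_n+r_n$ on the support of $\eta$. Put $e_n=\phi_n-\hat\phi_n$. Test (2.2) with $\phi_n-\eta^2e_n$ and (5.7) with $\hat\phi_n+\eta^2e_n$. Adding gives $(e_n,\eta^2e_n)_V\le0$, and hence $\int\eta^2e_n^2\le\int|\nabla\eta|^2e_n^2$.

We divide by $\sigma_n^2$ and let $n\to\infty$. With $e=z-\hat z$, extended to a function in $H^1(\mathbb R^d)$, we obtain

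$$\int_\Omega\eta^2e^2\le\frac1{\ell^2}\sum_i\int_{R<|x-x_i^*|<R+2\ell}e^2\le C\sum_i\int_{R<|x-x_i^*|<R+2\ell}|\nabla e|^2.$$

The last step is Poincaré's inequality, since $e$ has zero trace on $\partial B_i$. Letting $\ell\to0$ proves the claim.

It follows that $|\hat r_n|_H=o(\sigma_n)$. Also, by (5.5) and (5.6),

$$\frac1{\sigma_n}\Big(\int_\Omega(\hat\phi_n-\phi^c)+k\big(M(\mu_n)-M(\mu_*)\big)\Big)\to\int_{\Omega'}z+k\kappa M'(\mu_*)=\int_\Omega z=0.$$

Now (4.1), applied to $(\hat\phi_n,\mu_n,\hat r_n)$, gives $\hat z=0$ and $\kappa=0$. So $z=0$ in $\Omega'$ and, by (5.6), in every $B_i$. This contradicts $|z|_H=1$. $\square$

### 5.2. Exponential convergence

**Proof of Theorem 2.1.** Let $(a,m)$ be as in Theorem 2.2. Let $\bar\mu(t)$ be the mean of $\mu(t)$, and put $r=\mu-\bar\mu$. For a.e. $t$, the triple $(\phi,\bar\mu,r)$ is an approximate equilibrium with $|r|_H\le C|\nabla\mu|_H$.

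The function $\xi=\mu+\phi+\Delta\phi\in\partial I_{[-1,1]}(\phi)$ satisfies

$$(1-|m|)\int_\Omega|\xi|\le\int_\Omega\xi(\phi-m)\le\int_\Omega(r+\phi)(\phi-m).$$

Since $\int_\Omega\xi=(\bar\mu+m)|\Omega|$, we get $|\bar\mu|\le C(1+|r|_H)$.

Let $E_\infty=\lim_{t\to\infty}E(\phi(t))$ and $\mathcal E(t)=E(\phi(t))-E_\infty\ge0$. There are $t_0$ and $C$ such that $\mathcal E(t)\le C|r(t)|_H^2$ for a.e. $t\ge t_0$. Otherwise we find $t_n\to\infty$ with $\mathcal E(t_n)>n|r(t_n)|_H^2$. Then $r(t_n)\to0$, and by Lemma 3.1 a subsequence converges to an equilibrium with mean $m$ and energy $E_\infty$. This contradicts Theorem 2.2.

By (2.1), $\mathcal E\le-C\mathcal E'$ for a.e. $t\ge t_0$, so $\mathcal E$ decays exponentially. Furthermore,

$$\int_t^{t+1}|\partial_t\phi|_{V^*}\,ds\le\int_t^{t+1}|\nabla\mu|_H\,ds\le\mathcal E(t)^{1/2}.$$

Hence $\phi(t)$ converges exponentially in $V^*$ to some $\phi_\infty$. By interpolation, it also converges exponentially in $H$. Applying Lemma 3.1 along times with $r\to0$, we see that $\phi_\infty$ is an equilibrium with energy $E_\infty$. Finally, (2.2) for $\phi_\infty$ gives

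$$\tfrac12|\nabla(\phi(t)-\phi_\infty)|_H^2\le\mathcal E(t)+\tfrac12|\phi(t)-\phi_\infty|_H^2,$$

which proves exponential convergence in $V$. $\square$

## 6. The transmission problem

Now $\Omega=\Omega_0$ is fixed. We work in $\boldsymbol V=\{v\in V:v_{|\Gamma}\in V_\Gamma\}$ and $\boldsymbol H=H\times H_\Gamma$, and write $\mathcal W_{log}'(s)=\beta_\Gamma(s)-2c_1s$. An approximate equilibrium consists of $\phi\in\mathcal K\cap\boldsymbol V$ with trace $\psi$, constants $\mu,w$, and a residual $\boldsymbol r=(r,r_\Gamma)\in\boldsymbol H$, such that

$$-\Delta\phi+\xi-\phi=\mu+r,\quad\xi\in\partial I_{[-1,1]}(\phi),\qquad\partial_{\boldsymbol\nu}\phi-\Delta_\Gamma\psi+\mathcal W_{log}'(\psi)-g_a=w+r_\Gamma.\tag{6.1}$$

Variational solutions of (6.1) satisfy $\phi\in H^2(\Omega)$, $\psi\in H^2(\Gamma)$ and $\beta_\Gamma(\psi)\in H_\Gamma$. The bounds are uniform for bounded $(\mu,w,\boldsymbol r)$. These are the elliptic estimates of [7] and [8, Lemmas 3.4 and 3.5]. In particular, (2.4) and Lemma 3.1 remain valid, with convergence in $\boldsymbol V\cap C(\overline\Omega)$.

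**Proof of Theorem 2.3.** We follow Sections 3–5 and give the changes.

*Step 1. Equilibria.* At an equilibrium, $\partial_{\boldsymbol\nu}\phi\in H^{1/2}(\Gamma)\subset L^4(\Gamma)$. Testing the surface equation with truncated powers of $\beta_\Gamma(\psi)$ gives

$$|\beta_\Gamma(\psi)|_{L^p(\Gamma)}\le|w+g_a+2c_1\psi-\partial_{\boldsymbol\nu}\phi|_{L^p(\Gamma)},\qquad2\le p\le\infty.$$

The case $p=4$ yields $\psi\in W^{2,4}(\Gamma)$, and hence $\phi\in W^{2,4}(\Omega)\subset C^1(\overline\Omega)$. The case $p=\infty$ then yields $\max|\psi|<1$.

Thus $\Gamma\subset\mathcal I(\phi)$, and (3.1) follows from the maximum principle. Proposition 3.1 holds with the same proof, and now $\overline B_i\subset\Omega$.

The conclusion of Lemma 3.3 can fail only if (3.7), or its analogue for $\mu<0$, holds throughout the connected set $\Omega\setminus\overline B_i$. In that case, the surface equation expresses $g_a$ as the value of a fixed smooth $H_\Gamma$-valued function of $(x_i,R,c,w)\in\mathbb R^{d+3}$. We vary the coefficients of $d+4$ linearly independent $g_j$ and apply Fubini's theorem. This shows that it happens only for a null set of $a$, which we discard.

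*Step 2. Nondegeneracy.* At a core with trace $\psi_*$, replace $\mathcal L$ and $Y_b$ by

$$\mathcal L(u,v)+\int_\Gamma\big(\nabla_\Gamma u\cdot\nabla_\Gamma v+\mathcal W_{log}''(\psi_*)uv\big),\qquad Y_b(v)=-\sum_jb_j\int_\Gamma g_jv.$$

Lemma 4.1 now holds for every core. Indeed, $Y_b(z)=0$ for all $b$ gives $z_{|\Gamma}=0$. Testing with $\mathcal D$ then gives $\Delta z+z=0$ in $\mathcal I$ and $\partial_{\boldsymbol\nu}z=0$, so $z=0$.

In Lemma 4.2, choose $y_i\in\boldsymbol H$ so that $\mathcal L(v,v)+\int_\Gamma(|\nabla_\Gamma v|^2-2c_1v^2)+|\Pi v|^2$ is coercive on $\boldsymbol V$, and add the surface terms of (6.1) to (4.7). The traces $\psi_1,\psi_2$ tend uniformly to $\psi_*$, so

$$\mathcal W_{log}'(\psi_2)-\mathcal W_{log}'(\psi_1)=\big(\mathcal W_{log}''(\psi_*)+o(1)\big)(e+\theta).$$

Thus (4.9) holds with an extra term $o(1)|e|_{\boldsymbol V}^2$, which coercivity absorbs. Taking the constant in (4.8) small enough gives (4.10).

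The chart has one more variable, $w$, and $\Psi_k$ has one more component, the mean of $\psi$. For almost every $(a,m,m_\Gamma)$, (R4) therefore gives (4.1) in the norms of $\boldsymbol V$ and $\boldsymbol H$. Here $|w-w_*|$ is added on the left and $|\int_\Gamma(\psi-\psi_*)|$ on the right.

*Step 3. The Łojasiewicz inequality.* Small translations of the droplets do not reach the wall. So $\Phi_{\mathbf x}$ has trace $\psi_*$, and $\varepsilon(\mathbf x)=0$. Put $\sigma_n=|\delta_n|_{\boldsymbol H}$. Since $\beta_\Gamma$ is monotone, (5.4) becomes

$$n|\boldsymbol r_n|_{\boldsymbol H}^2+\tfrac12|\nabla\delta_n|_H^2+\tfrac12|\nabla_\Gamma\delta_n|_{H_\Gamma}^2<|\boldsymbol r_n|_{\boldsymbol H}\sigma_n+C\sigma_n^2.$$

The limit $z$ has $|z|_{\boldsymbol H}=1$ and zero mean in $\Omega$ and on $\Gamma$. Step 3 of Section 5.1 is unchanged. Testing with a function in $\mathcal D$ that equals $1$ on $\Gamma$ shows that $w_n-w_*=O(\sigma_n)$.

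We supplement (5.7) with the surface equation

$$\partial_{\boldsymbol\nu}\hat\phi_n-\Delta_\Gamma\hat\psi_n+\hat\psi_n+\beta_\Gamma(\hat\psi_n)=(1+2c_1)\psi_n+g_a+w_n+r_{\Gamma,n}.$$

For small $\ell$ we have $\eta=1$ near $\Gamma$. The surface contribution to the cut-off estimate is then nonnegative by monotonicity. We again obtain $\hat z=z\chi_{\Omega'}$.

Both residuals and both mass defects of $\hat\phi_n$ are therefore $o(\sigma_n)$. Nondegeneracy forces $z=0$, a contradiction. This proves (2.3) for the total energy, with $|\boldsymbol r|_{\boldsymbol H}^2$ on the right.

*Step 4. Convergence.* By the chain rule, the total energy decreases at the rate $|\nabla\mu|_H^2+|\nabla_\Gamma w|_{H_\Gamma}^2$. This rate controls the squared norms of the residual and of $(\partial_t\phi,\partial_t\psi)$ in $V^*\times V_\Gamma^*$.

It remains to bound the constants $\mu$ and $w$ in (6.1). Choose a smooth $v_0$ with $\max|v_0|<1$, bulk mean $m$ and trace $m_\Gamma$. Testing (6.1) with $\phi-v_0$ bounds $|\xi|_{L^1(\Omega)}+|\beta_\Gamma(\psi)|_{L^1(\Gamma)}$ by $C(1+|\boldsymbol r|_{\boldsymbol H})$. Testing with a bump function, and then with $1$, gives the same bound for $|\mu|$ and $|w|$. The argument of Section 5.2 now completes the proof. $\square$
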